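# A square-root threshold for Bertini's theorem over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballico proved that a smooth projective variety of dimension $m$ and degree $d$ over $\mathbb F_q$ has a smooth hyperplane section over $\mathbb F_q$ if $q\ge d(d-1)^m$. We show that $q>5d(d-1)^{(m+1)/2}$ suffices. For every $m\ge2$ we also construct smooth hypersurfaces with $q\ge d^{(m+1)/2-o(1)}$ all of whose rational hyperplane sections are singular. The field size needed for Bertini's theorem is therefore $d^{m/2+O(1)}$. We also prove a conjecture of Asgarli, Duan and Lai on transverse linear subspaces.

## 1. Introduction

Let $X\subset\mathbb P^N$ be a reduced closed subscheme over $\mathbb F_q$ of pure dimension $m\ge1$ and degree $d\ge2$. A linear subspace or point is *rational* if it is defined over $\mathbb F_q$. A hyperplane is *tangent* to $X$ if it contains the embedded tangent space $T_PX$ at some smooth geometric point $P$. Otherwise it is *transverse*. For smooth $X$, a hyperplane is transverse exactly when it meets $X$ in a smooth scheme of dimension $m-1$.

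Over a finite field, every rational hyperplane may be tangent [Ka, Po]. Asgarli and Freidin [AF] and Lopez, Villarreal, Watson and Whyte [LVWW] estimated how often this happens for plane curves as $d\to\infty$. We study the underlying question, in every dimension: for which $q$ and $d$ can it happen at all?

### Previous results

- Ballico [Ba] proved that a rational transverse hyperplane exists if $q\ge d(d-1)^m$. This quantity bounds the degree of the dual variety. To our knowledge it has remained the best general bound.
- A smooth hypersurface is *Frobenius classical* if the Frobenius image of a general point $P$ does not lie in $T_PX$. For such hypersurfaces, Asgarli, Duan and Lai [ADL2] showed that $q\ge\frac32d(d-1)^{m-1}$ suffices. For smooth reflexive plane curves, $q\ge d-1$ suffices [As].
- A smooth hypersurface has a rational transverse $r$-plane if $q\ge d(d-1)^r+d$ [ADL2]; see also [CMP]. Asgarli, Duan and Lai conjectured that $q\ge Cd^r$ suffices in the Frobenius classical case. They proved this for hyperplanes [ADL2] and for lines in $\mathbb P^3$ [ADL1].
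- The smooth examples with no rational transverse hyperplane that we know of all have $d>q$. Katz's examples [Ka] have degree $q+1$.

Thus the threshold for $q$ was known only to lie between about $d$ and $d^{m+1}$.

### New results

**Theorem A.** *The proportion of rational hyperplanes tangent to $X$ is at most $5d(d-1)^{(m+1)/2}/q$. In particular, if $X$ is smooth and*
$$q>5d(d-1)^{(m+1)/2},$$
*then $X$ has a smooth hyperplane section of dimension $m-1$ over $\mathbb F_q$.*

There is no hypothesis on the characteristic, the codimension or the Gauss map.

**Theorem B.** *Fix an odd prime $p$, an integer $m\ge2$ and $\varepsilon>0$. For every sufficiently large $d$ there are a power $q$ of $p$ with*
$$q\ge d^{(m+1)/2-\varepsilon}$$
*and a smooth hypersurface in $\mathbb P^{m+1}$ over $\mathbb F_q$, of degree at most $d$, to which every rational hyperplane is tangent.*

Let $Q_m(d)$ be the largest $q$ for which some smooth projective variety over $\mathbb F_q$ of dimension $m$ and degree at most $d$ has no rational transverse hyperplane. For fixed $m\ge2$, Theorems A and B give
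$$d^{(m+1)/2-o(1)}\le Q_m(d)\le5d^{(m+3)/2}.$$

The same square root appears over prime fields and in fixed degree.

**Theorem C.** *Let $n\ge2$, let $d\ge6$ be even, and put $k=d-1$. Suppose that $\gcd(q,d)=1$ and $k\mid q+1$. Then for some smooth diagonal hypersurface of degree $d$ in $\mathbb P^n$ over $\mathbb F_q$, the proportion of rational hyperplanes that are transverse is at most*
$$\frac{6q^2}{k^n}+\frac{n2^nq}{k^{n-2}}.$$

Fix such a $d$ and let $n$ be large. By the prime number theorem in progressions, there is a prime $q\equiv-1\pmod k$ between $k^{n/2}/20$ and $k^{n/2}/10$. For this prime, Theorem C gives a hypersurface tangent to at least 90% of the rational hyperplanes. By Theorem A, at most 10% are tangent once $q\ge50d\,k^{n/2}$. So the field size that guarantees a random hyperplane is probably transverse has exact order $(d-1)^{n/2}$.

An $r$-plane $L$ is *transverse* to a smooth hypersurface $X$ if there is no $P\in X$ with $P\in L\subset T_PX$.

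**Theorem D.** *Let $X\subset\mathbb P^N$ be a smooth hypersurface of degree $d\ge2$ over $\mathbb F_q$, and let $1\le r\le N-1$. The proportion of rational $r$-planes that are not transverse to $X$ is at most $6d(d-1)^{(r+1)/2}/q$. If $X$ is Frobenius classical, it is also at most $12d^r/q$.*

The second bound proves the conjecture of Asgarli, Duan and Lai. The first shows that for $r\ge3$ the conjecture holds without Frobenius classicality, and that for $r\ge4$ its exponent can be lowered.

We do not determine the exponent of $Q_m(d)$ exactly: a gap of $1$ remains. Also, Theorem B needs the characteristic to be small compared with $q$. Over prime fields we show only that most hyperplanes can be tangent.

### Method

Let $\gamma$ be the Gauss map of a hypersurface and let $\Phi$ be the $q$-power Frobenius. If $\gamma(P)$ is rational, then $\gamma(P)=\gamma(\Phi P)$. We therefore intersect the graph of $\Phi$ with the double point locus of $\gamma$. This locus typically has dimension one less than the dual variety, and its degree is not much larger. This saves a second factor of $q$. The idea of comparing a tangent space with the Frobenius image of its point of contact goes back to Stöhr and Voloch [SV], and it is also used in [As, ADL1, ADL2].

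For Theorem B we construct a gradient map in $n+1$ variables such that every fibre over a nonzero rational vector contains about $d^n$ points defined over $\mathbb F_{q^2}$. Each of these points lies on the hypersurface with probability $q^{-2}$.

## 2. Preliminaries

Geometry takes place over $\overline{\mathbb F}_q$, and "general" linear spaces need not be rational. Write $\theta_e=|\mathbb P^e(\mathbb F_q)|$, and let $h$ be the hyperplane class. The degree of a locally closed set is the sum of the degrees of the closures of all its irreducible components. We use three standard facts.

**(F1)** Let $E$ be a globally generated vector bundle of rank $e$ on a projective scheme $W$ of pure dimension $e$. For any section of $E$, the intersection multiplicities of its isolated zeros sum to at most $c_e(E)\cdot[W]$. Each multiplicity lies between $1$ and the local length of the zero scheme, and it equals that length at a smooth point of $W$. See [Fu, Proposition 7.1, Theorem 12.1, §14.1].

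**(F2)** (Bézout.) Intersecting with a hypersurface of degree $k$ multiplies the degree by at most $k$. Let $V$ be locally closed of pure dimension $e$, and let $g:V\to\mathbb P^n$ be given by forms of degree $k\ge1$ with no common zero on $V$. Let $\widetilde V$ be the closure of the graph of $g$. Then both $(g^*h)^e\cdot[\widetilde V]$ and $\deg\overline{g(V)}$ are at most $k^e\deg V$.

**(F3)** A uniformly random rational linear form vanishes on a given irreducible variety of dimension $i$ with probability at most $q^{-i-1}$, because the variety spans a linear space of dimension at least $i$. The same bound holds for a random rational hyperplane.

**Lemma 1.** *Let $W$ be a reduced projective scheme of pure dimension $e$. Let $\alpha,\beta:W\to\mathbb P^n$ be morphisms, with coincidence scheme $Z=\{\alpha=\beta\}$. Give an isolated point $z$ of $Z$ the weight $\operatorname{length}\mathcal O_{Z,z}$ if $W$ is smooth at $z$, and the weight $1$ otherwise. Then the total weight is at most*
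$$\sum_{i=0}^e(\alpha^*h)^{e-i}(\beta^*h)^i\cdot[W].$$

*Proof.* The case $e=0$ is trivial. If $e>n$ there are no isolated points, since $Z$ is locally defined by $n$ equations.

Suppose $0<e<n$. Choose a general hyperplane at infinity, and a general linear subspace of codimension $e$ in it. This subspace misses $\alpha(W)\cup\beta(W)$. Projecting from it gives morphisms $W\to\mathbb P^e$ with the same pullbacks of $h$. On the affine chart, the projection replaces the $n$ components of $\alpha-\beta$ by $e$ general linear combinations. Each isolated point of $Z$ therefore stays isolated, and its length does not decrease. So we may assume $e=n$.

Now $Z$ is the zero scheme of the composite
$$\alpha^*\mathcal O(-1)\to\mathcal O^{e+1}\to\beta^*\big(T_{\mathbb P^e}(-1)\big).$$
This is a section of the globally generated bundle $\alpha^*\mathcal O(1)\otimes\beta^*(T_{\mathbb P^e}(-1))$. The top Chern class of this bundle is $\sum_i(\alpha^*h)^{e-i}(\beta^*h)^i$, so (F1) applies. ∎

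Taking $\alpha=\Phi$ and $\beta$ the inclusion recovers a familiar bound. A closed set $V\subset\mathbb P^n$ of dimension at most $e$ satisfies
$$|V\cap\mathbb P^n(\mathbb F_q)|\le\theta_e\deg V.\tag{1}$$

## 3. Proof of Theorem A

### Hypersurfaces

For a form $f\in\mathbb F_q[x_0,\dots,x_n]$, put
$$U=\{f=0,\ \nabla f\ne0\}\subset\mathbb P^n,\qquad\gamma=[\nabla f]:U\to\mathbb P^n,\qquad T(f)=\gamma(U)\cap\mathbb P^n(\mathbb F_q).$$

**Proposition 2.** *Let $n\ge2$, let $f$ have degree $d\ge2$, and put $K=d(d-1)^{n/2}$. Then $|T(f)|/\theta_n\le3K/q$.*

*Proof.* We may assume that $U$ is nonempty and that $q\ge3K\ge6$. Put $m=n-1$. Then $U$ is smooth of pure dimension $m$ and has degree at most $d$.

**Step 1: degrees of fibre products.** Let $A,A'\subset U$ be smooth closed subsets of pure dimension $u$, each of degree at most $d$. Consider the scheme
$$B=\{(P,Q)\in A\times A':\gamma(P)=\gamma(Q)\}.$$
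For a reduced irreducible component $W$ of $B$ of dimension $e$, put
$$\delta_i(W)=h_1^{e-i}h_2^i\cdot[\overline W]\qquad(0\le i\le e),$$
where the closure is taken in $\mathbb P^n\times\mathbb P^n$ and $h_1,h_2$ are the two hyperplane classes. We claim that for all $e$ and $i$,
$$\sum_{\dim W=e}\delta_i(W)\le K^2.\tag{2}$$

Take general linear spaces $L,L'$ of codimensions $e-i$ and $i$. We use the dimension statement of Kleiman's theorem [Kl], which holds in every characteristic. It shows that $L\times L'$ meets each $e$-dimensional $\overline W$ in finitely many points, all lying in $W$ and on no other component of $B$. The multiplicities of these points sum to $\delta_i(W)$. Each multiplicity is at most the local length of $W\cap(L\times L')$, and hence at most that of $B\cap(L\times L')$.

These points are isolated in the coincidence scheme of $\gamma\circ\mathrm{pr}_1$ and $\gamma\circ\mathrm{pr}_2$ on $(A\cap L)\times(A'\cap L')$. If this product is empty, there is nothing to prove. Otherwise, by the classical Bertini theorem, it is smooth of dimension $2u-e$. Compactify each factor by the closure of the graph of $\gamma$, and apply Lemma 1. On a product only one term of the sum in that lemma can be nonzero. By (F2), this term is at most $d^2(d-1)^{2u-e}$.

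Since $B$ is locally defined by $n$ equations, its components have dimension $e\ge2u-n$. This proves (2).

**Step 2: the graph of Frobenius.** For $0\le j\le m$, choose a general linear space $\Pi_j$ of codimension $j$. Put $A_j=U\cap\Pi_j$, and let $A'_j=U\cap\Phi(\Pi_j)$ be its Galois conjugate. Both are smooth of pure dimension $m-j$. Let $B_j$ be the corresponding scheme from Step 1, and let $\rho:B_j\to\mathbb P^n$ send $(P,Q)$ to $\gamma(P)$.

Let $a\in T(f)$ and put $j=\dim\gamma^{-1}(a)$. Since $T(f)$ is finite and $\Pi_j$ is general, $A_j\cap\gamma^{-1}(a)$ is finite and nonempty. Its Frobenius image is $A'_j\cap\gamma^{-1}(a)$. Hence the fibre $\rho^{-1}(a)\subset B_j$ is finite and contains a point
$$z_a=(P_a,\Phi P_a).$$
Assign $a$ to a component $W_a$ of $B_j$ through $z_a$. The map $\rho$ is generically finite on $W_a$, and its image lies in $\gamma(A_j)$. Therefore $\dim W_a\le m-j$.

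Let $\Gamma$ be the graph of $\Phi$. On $B_j\cap\Gamma$ the map $\rho$ takes only rational values, so it takes finitely many values. Since $\rho^{-1}(a)$ is finite, $z_a$ is isolated in $B_j\cap\Gamma$.

Apply Lemma 1 to $\overline W$ with $\alpha=\Phi\circ\mathrm{pr}_1$ and $\beta=\mathrm{pr}_2$. The number of $a$ assigned to a given $e$-dimensional component $W$ is at most
$$\sum_{i=0}^eq^{e-i}\delta_i(W).\tag{3}$$

We sum (3) over the components that occur, setting aside the terms with $(j,e,i)=(0,m,0)$. A triple with $e-i=m-t$ corresponds to nonnegative integers $j$, $m-j-e$ and $i$ with sum $t$. By (2), the terms not set aside contribute at most
$$K^2\sum_{t\ge1}\binom{t+2}{2}q^{m-t}=K^2q^m\big((1-q^{-1})^{-3}-1\big)\le5K^2q^{m-1}.\tag{4}$$

**Step 3: the leading term.** Let $D$ be an $m$-dimensional component of $\overline{\gamma(U)}$. Let $U_D$ be the union of the components of $U$ that dominate $D$. Put $d_D=\deg U_D$, and let $s_D$ be the total degree of $U_D\to D$, including inseparable degrees. Then $\sum_Dd_D\le d$, and (F2) gives
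$$s_D\deg D\le d_D(d-1)^m.$$

Call $D$ *small* if $\deg D\le d_D(d-1)^{m/2}$. By (1), a small $D$ contains at most $d_D(d-1)^{m/2}\theta_m$ rational points. We count these points directly, and use Step 2 only for the remaining $a$.

Suppose that a remaining $a$ has $\dim W_a=m$. Then $D=\overline{\rho(W_a)}$ is an $m$-dimensional component containing $a$. It is not small, so $s_D\le(d-1)^{m/2}$. Both projections of $W_a$ are dense in components of $U_D$. Over the generic point of each component of $U_D$, the first projection $U_D\times_DU_D\to U_D$ has a fibre of length $s_D$. Hence the $m$-dimensional components $W$ of $B_0$ that dominate $D$ satisfy
$$\sum_W\delta_0(W)\le s_Dd_D\le d_D(d-1)^{m/2}.$$

So the points on small components and the terms set aside in Step 2 together contribute at most $d(d-1)^{m/2}\theta_m\le K\theta_m$. Adding (4) gives
$$\frac{|T(f)|}{\theta_n}\le\frac Kq+\frac{5K^2}{q^2}\le\frac{3K}q.\qquad∎$$

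### Arbitrary codimension

Put $K=d(d-1)^{(m+1)/2}$. We may assume $q>5K\ge5d$. Choose independent uniformly random rational linear forms $\lambda_0,\dots,\lambda_{m+1}$.

If these forms have no common zero on $X$, they define a finite morphism $\pi:X\to\mathbb P^{m+1}$. Its reduced image is a hypersurface over $\mathbb F_q$ of degree at most $d$. Let $\mathcal E$ be the event that $\pi$ is defined and the coordinate hyperplane $\{y_0=0\}$ is tangent to $\pi(X)$. The distribution of the forms is invariant under $\mathrm{GL}_{m+2}(\mathbb F_q)$, so Proposition 2 gives
$$\Pr(\mathcal E)\le3K/q.\tag{5}$$
(An image of degree one has just one tangent hyperplane, so it satisfies the same bound.)

Now fix $\lambda_0$ such that $H=\{\lambda_0=0\}$ contains no component of $X$ and is tangent at a smooth point $P$. Let $J$ be the union of $T_PX$ and the closed cones with vertex $P$ over the components of $X$. Then $X\subset J$ and $\deg J\le d+1$. Each cone has dimension at most $m+1$ and is not contained in $H$. Therefore $\dim(J\cap H)\le m$.

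Cut $J\cap H$ successively by $\lambda_1,\dots,\lambda_{m+1}$. By (F2) and (F3), the result is empty except with probability at most
$$(d+1)\sum_{i=0}^mq^{-i-1}\le\frac{d+1}{q-1}\le\frac3{10}.$$

Suppose it is empty. Then $\pi$ is defined on $X$, it is injective on $T_PX$, and $\pi^{-1}(\pi(P))=\{P\}$. A finite morphism with a fibre consisting of one reduced point is a closed immersion over a neighbourhood of the image point. So $\pi(X)$ is smooth at $\pi(P)$, with tangent hyperplane $\pi(T_PX)=\{y_0=0\}$. Thus $\mathcal E$ holds.

By (F3), $\lambda_0$ vanishes on some component of $X$ with probability at most $d/q^2$. By (5), the probability that $\lambda_0$ is zero or defines a tangent hyperplane is therefore at most
$$\frac d{q^2}+\frac{10}7\cdot\frac{3K}q\le\frac{5K}q.$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

Put $n=m+1\ge3$ and fix $0<\eta<1/6$. We construct examples of degree $O(q^{2/n+2\eta})$ for all large $q$ in a geometric progression of powers of $p$. Implied constants depend only on $p,n,\eta$. Theorem B follows by taking $\eta$ small and, given $d$, taking the largest such $q$ for which the degree bound is at most $d$.

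### The fields

Choose an odd multiple $s_0$ of $3$ with $2\varphi(s_0)/s_0\le\eta$, where $\varphi$ is Euler's function. Let $q=p^s$, where $s$ is a large odd multiple of $s_0$. The odd number $\ell=p^2-p+1$ divides $p^3+1$, and hence divides $q+1$.

Put $w=p^{s/s_0}$. In the cyclotomic factorization of $q+1=w^{s_0}+1$, every factor is at most $(w+1)^{\varphi(s_0)}\le q^\eta$. So the odd number $(q+1)/(p+1)$ has no prime factor above $q^\eta$. Multiplying its prime factors together one at a time, we find an odd divisor $k$ of $q+1$ with
$$q^{2/n+\eta}\le k\le q^{2/n+2\eta}.\tag{6}$$

Call $x\in\mathbb F_{q^2}$ *real* if $x^q=x$ and *imaginary* if $x^q=-x$. An odd divisor $e$ of $q+1$ is coprime to $2(q-1)$. Hence $x\mapsto x^e$ permutes the real elements and permutes the imaginary elements. The group $\mu_e$ of $e$-th roots of unity lies in $\mathbb F_{q^2}$, and $\zeta^q=\zeta^{-1}$ for $\zeta\in\mu_e$.

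### Reduction to a polynomial map

Call a map $G=(G_0,\dots,G_n):\mathbb A^{n+1}\to\mathbb A^{n+1}$ *admissible* if the $G_i$ are forms over $\mathbb F_q$ of the same degree and their only common zero is the origin. A composite of admissible maps is admissible. For admissible $G$, put
$$f=\sum_{i=0}^nx_{n-i}G_i^{\,p}.$$
Then $\partial f/\partial x_{n-i}=G_i^{\,p}$. So $X=\{f=0\}$ is a smooth hypersurface of degree $p\deg G+1$. This way of prescribing derivatives by $p$-th powers is familiar from the theory of nonreflexive hypersurfaces and from [Po].

For nonzero $v\in\mathbb F_q^{n+1}$, define $a(v)\in\mathbb F_q^{n+1}$ by $a(v)_i=v_{n-i}^{1/p}$. Suppose that $x$ satisfies
$$G(x)=a(v)\qquad\text{and}\qquad\sum_iv_ix_i=0.\tag{7}$$
Then $x\ne0$, $\nabla f(x)=v$ and $f(x)=0$. So the hyperplane with coefficient vector $v$ is tangent to $X$. It suffices to find an admissible $G$ of degree $O(k)$ for which (7) is solvable for every nonzero $v$.

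### A map with large fibres

The power map $P_k(x)=(x_0^k,\dots,x_n^k)$ has many $\mathbb F_{q^2}$-points in its fibre over a real vector with no zero coordinates. The next lemma deals with vectors that have zero coordinates. The *support* of a vector is the set of indices of its nonzero coordinates.

**Lemma 3.** *There is an admissible map $\Psi$ of degree $\ell^{n(n+1)/2}$ under which every nonzero $a\in\mathbb F_q^{n+1}$ has*

1. *a real preimage with the same support as $a$, and*
2. *a preimage each of whose coordinates is nonzero and is either real or imaginary.*

*Proof.* Define
$$R(x,y)=\left(\frac{(x+y)^\ell+(x-y)^\ell}2,\ \frac{(x+y)^\ell-(x-y)^\ell}2\right).$$
In the coordinates $x\pm y$ this is the $\ell$-th power map. So it permutes the pairs of real elements, and it permutes the pairs of imaginary elements. Both permutations preserve supports, because $R(x,0)=(x^\ell,0)$ and $R(0,y)=(0,y^\ell)$.

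Fix $\omega\in\mu_\ell\setminus\{1\}$. For nonzero real $b$ we have
$$R\left(b\,\frac{\omega+\omega^{-1}}2,\ b\,\frac{\omega-\omega^{-1}}2\right)=(b^\ell,0).\tag{8}$$
The first argument is real, the second is imaginary, and both are nonzero because $\omega$ has odd order. Since $R$ commutes with exchanging $x$ and $y$, the mirror image of (8) also holds.

For each pair $i<j$, let $R_{ij}$ apply $R$ to coordinates $i,j$ and raise the other coordinates to the $\ell$-th power. Let $\Psi$ be the composite of all the $R_{ij}$, in any fixed order. It is admissible, and it satisfies the first assertion.

For the second assertion, let $J$ be the support of $a$. We take preimages one factor at a time. Say that an index $i\notin J$ is *released* at the last step whose pair consists of $i$ and an element of $J$. We maintain two conditions:

- The coordinates in $J$ are nonzero and real.
- A coordinate outside $J$ is zero before its release, and is nonzero and imaginary from its release onwards.

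At each step, replace every coordinate outside the current pair by its unique $\ell$-th root of the same type. If the pair lies inside $J$, take its real preimage. If it lies outside $J$, take its imaginary preimage. In the remaining case, the pair holds one nonzero real value and one zero. Use (8) or its mirror image if this step is the release, and take the real preimage otherwise.

These choices preserve both conditions, and every index outside $J$ is eventually released. ∎

Taking $k$-th roots of the same type, we obtain two properties of $F=\Psi\circ P_k$. For every nonzero $a\in\mathbb F_q^{n+1}$:

**(P1)** The fibre $F^{-1}(a)$ contains a real vector with the same support as $a$.

**(P2)** There are nonzero $b_0,\dots,b_n$, each real or imaginary, such that $F(\zeta_0b_0,\dots,\zeta_nb_n)=a$ for all $\zeta_0,\dots,\zeta_n\in\mu_k$.

### Randomization

Fix an even integer $t\ge4/\eta$ and a power $c$ of $p$ with $c\ge2t$. For $0\le j\le n-2$, independently choose a uniformly random form $g_j$ over $\mathbb F_q$ of degree $c$ in the variables other than $x_j$. Put
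$$E_j(x)=(x_0^c,\ \dots,\ x_{j-1}^c,\ x_j^c+g_j,\ x_{j+1}^c,\ \dots,\ x_n^c).$$
Each $E_j$ is admissible and permutes $\mathbb F_{q^2}^{n+1}$. Its inverse takes the $c$-th root of every coordinate other than the $j$-th. Define
$$G=F\circ E_0\circ E_1\circ\dots\circ E_{n-2}.$$
Then $\deg G=\ell^{n(n+1)/2}c^{n-1}k=O(k)$.

We show that for each nonzero $v$, the system (7) is unsolvable with probability $O(q^{-2n})$. There are fewer than $q^{n+1}$ vectors $v$, so for large $q$ some choice of the $g_j$ works for all of them.

**Case 1: $v_0=\dots=v_{n-2}=0$.** Here $a(v)$ is supported in $\{0,1\}$. Since $n\ge3$, (P1) gives a point of $F^{-1}(a(v))$ whose last two coordinates vanish. They still vanish after applying the maps $E_j^{-1}$. The resulting point solves (7).

**Case 2: $v_j\ne0$ for some $j\le n-2$.** Take the largest such $j$, and condition on all $g_i$ with $i\ne j$.

Choose $\Lambda\subset\mu_k\setminus\{1\}$ containing exactly one element of each pair $\{\zeta,\zeta^{-1}\}$. Take $b_i$ as in (P2) for $a(v)$, and put
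$$S=\{(\zeta_0b_0,\dots,\zeta_{n-1}b_{n-1},b_n):\ \zeta_0,\dots,\zeta_{n-2}\in\mu_k,\ \zeta_{n-1}\in\Lambda\}.$$
Then $|S|=k^{n-1}(k-1)/2\ge k^n/3$. Let $S'$ be the preimage of $S$ under $E_0\circ\dots\circ E_{j-1}$, with $S'=S$ if $j=0$.

For $y\in S'$, put $z=E_j^{-1}(y)$. Then
$$\hat z:=(z_i)_{i\ne j}=(y_i^{1/c})_{i\ne j},\qquad z_j^c=y_j-g_j(\hat z).$$
In particular $\hat z$ does not depend on $g_j$.

Let $x$ be the preimage of $z$ under $E_{j+1}\circ\dots\circ E_{n-2}$, so that $G(x)=a(v)$. Put $c'=c^{n-2-j}$. By the choice of $j$, we have $x_i^{c'}=z_i$ whenever $v_i\ne0$. So $\sum v_ix_i=0$ if and only if $\sum v_i^{c'}z_i=0$. This is equivalent to
$$g_j(\hat z)=y_j-\lambda(\hat z)^c,\qquad\text{where }\lambda(\hat z)=-\sum_{i\ne j}(v_i/v_j)^{c'}z_i.\tag{9}$$

Group the elements of $S'$ according to the vector $\hat z$. We claim that the values of $g_j$ at the distinct vectors $\hat z$ are uniform in $\mathbb F_{q^2}$ and $t$-wise independent.

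All these vectors have the same nonzero last coordinate, so they define distinct points of $\mathbb P^{n-1}(\mathbb F_{q^2})$. The ratio of the last two coordinates is the $c^{j+1}$-th root of $\zeta_{n-1}b_{n-1}/b_n$. If one such ratio were the $q$-th power of another, or of itself, we would have $\zeta\zeta'=\pm1$ for some $\zeta,\zeta'\in\Lambda$. This is impossible, by the choice of $\Lambda$ and because $k$ is odd.

Thus any $t'\le t$ of these points, together with their conjugates, are $2t'$ distinct points. They impose independent conditions on forms of degree $c\ge2t$. The evaluation map from forms over $\mathbb F_q$ to $\mathbb F_{q^2}^{t'}$ becomes evaluation at these $2t'$ points after extension of scalars. It is therefore surjective, which proves the claim.

Within one group the values $y_j$ are distinct. So for a group of size $\nu$, equation (9) holds for some member with probability exactly $\nu/q^2$. Let $Y$ be the number of groups for which this happens. Then $Y$ is a sum of $t$-wise independent indicators, and by (6) its mean is
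$$M=|S|/q^2\ge q^{n\eta}/3.$$

Expand $\mathbb E(Y-M)^t$ in terms of the centred indicators. A term vanishes unless each index in it occurs at least twice. Every centred moment of an indicator of order at least two is bounded in absolute value by the mean of the indicator. Since $M\ge1$, it follows that $\mathbb E(Y-M)^t=O(M^{t/2})$. Markov's inequality gives
$$\Pr(Y=0)=O(M^{-t/2})=O(q^{-n\eta t/2})=O(q^{-2n}).$$
If $Y>0$, then (7) is solvable. This proves Theorem B. ∎

## 5. Proof of Theorem C

Choose $c_0,\dots,c_n\in\mathbb F_q^*$ and $a\in\mathbb F_q^{n+1}$ independently and uniformly. The form $f=\sum c_ix_i^d$ defines a smooth hypersurface. Since $k$ is odd and divides $q+1$, there are unique $u_i\in\mathbb F_q$ with $dc_iu_i^k=a_i$.

Put $b_i=a_iu_i$. Then $b_i=0$ exactly when $a_i=0$, and otherwise $b_i$ is uniform in $\mathbb F_q^*$. So $b$ is uniform in $\mathbb F_q^{n+1}$.

For $\zeta\in\mu_k^{n+1}$, the point $x=(\zeta_iu_i)_i$ satisfies $\nabla f(x)=a$ and $d\cdot f(x)=\sum\zeta_ib_i$. Hence a nonzero $a$ defines a tangent hyperplane whenever $\sum\zeta_ib_i=0$ for some $\zeta$.

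Let $Z$ be the set of $\zeta\in\mu_k^{n+1}$ with $\zeta_0=1$ and with $\zeta_0,\zeta_1,\zeta_2$ distinct. Since $k\ge5$, we have $|Z|\ge\frac{12}{25}k^n$. Let $Y$ be the number of $\zeta\in Z$ with $\sum\zeta_ib_i=0$.

The Galois conjugate of $\zeta$ is its coordinatewise inverse $\zeta^{-1}$, and these two vectors are linearly independent. So each $\zeta$ is counted with probability $q^{-2}$. Likewise, $\zeta$ and $\xi$ are both counted with probability $q^{-\sigma}$, where $\sigma$ is the rank of the matrix with rows $\zeta,\zeta^{-1},\xi,\xi^{-1}$. If $\sigma=4$, the two events are independent. We fix $\zeta$ and count the other $\xi$.

*Rank 2.* Write $\xi=\alpha\zeta+\beta\zeta^{-1}$ and $\xi^{-1}=\alpha'\zeta+\beta'\zeta^{-1}$. Multiplying coordinatewise gives
$$\alpha\alpha'\zeta_i^4+(\alpha\beta'+\beta\alpha'-1)\zeta_i^2+\beta\beta'=0.$$
This holds for three distinct values of $\zeta_i^2$, so $\alpha\alpha'=\beta\beta'=0$. Since $(\alpha',\beta')\ne(0,0)$, one of $\alpha,\beta$ vanishes. As $\zeta_0=\xi_0=1$, we get $\xi=\zeta^{\pm1}$.

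*Rank 3.* Columns $0$ and $1$ are independent, and some column $i\ge2$ completes them to a basis of the column space. There are at most $nk^2$ choices of $i,\xi_1,\xi_i$. These choices determine, up to scaling, the linear relation among the four rows. The relation must involve $\xi$ or $\xi^{-1}$, so it leaves at most two values for each remaining coordinate of $\xi$. Hence there are at most $n2^{n-2}k^2$ such $\xi$.

It follows that $\operatorname{Var}Y\le|Z|\,(2q^{-2}+n2^{n-2}k^2q^{-3})$. Since $\mathbb EY=|Z|q^{-2}$, Chebyshev's inequality gives
$$\Pr(Y=0\mid a\ne0)\le\frac{2q^2+n2^{n-2}k^2q}{(1-q^{-n-1})|Z|}\le\frac{6q^2}{k^n}+\frac{n2^nq}{k^{n-2}}.$$
This bounds the average proportion of transverse hyperplanes, so some choice of the $c_i$ satisfies the theorem. ∎

## 6. Proof of Theorem D

Let $X=\{f=0\}$. Choose a uniformly random rational flag $L\subset M$ with $\dim L=r$ and $\dim M=r+1$.

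Suppose that $P\in L\subset T_PX$ for some $P\in X$. Given $L$ and $P$, the probability that $M\not\subset T_PX$ is at least $1-1/q\ge1/2$. In that case $f|_M$ has nonzero gradient at $P$, and its tangent hyperplane there is $L$. Therefore
$$\Pr(L\text{ is not transverse})\le2\,\mathbb E\,\frac{|T(f|_M)|}{\theta_{r+1}},\tag{10}$$
where $T(0)$ is empty. Proposition 2, with $n=r+1$, gives the first bound.

For the second bound we may assume $q\ge d$. Following [ADL2], consider
$$V=\Big\{f=0,\ \sum_ix_i^q\,\frac{\partial f}{\partial x_i}=0\Big\}=\{P\in X:\Phi P\in T_PX\}.$$
Since $X$ is Frobenius classical, $\dim V=N-2$. Also $\deg V\le d(q+d-1)\le2dq$.

Generate $M$ by taking successive random rational hyperplanes. By (F2) and (F3), we have $\dim(V\cap M)\le r-1$ except with probability at most
$$\sum_{i\ge r}2dq\cdot q^{-i-1}\le4d/q.$$

Suppose this dimension bound holds. If a rational hyperplane $L$ of $M$ is tangent to $\{f|_M=0\}$ at $P$, then $\Phi P\in L\subset T_PX$, so $P\in V\cap M$. Thus $T(f|_M)$ lies in the image of $V\cap M$ under a rational map given by forms of degree $d-1$. By (F2) and (1),
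$$|T(f|_M)|\le2dq\cdot d^{r-1}\theta_{r-1}\le\frac{2d^r}q\,\theta_{r+1}.$$
So the right side of (10) is at most $2(4d+2d^r)/q\le12d^r/q$. ∎
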